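\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{keylemma}[theorem]{Key-Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HP}{{\rm HP}}
\newcommand{\NP}{{\rm NP}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bt}{{\bf t}}
\newcommand{\rem}[1]{\langle #1\rangle}

\begin{document}

\title[Slope estimates without genericity]
{Slope estimates of Artin-Schreier curves without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the Artin-Schreier curve $y^p-y=f(x)$, and let $d>e$ be the
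two largest exponents of $f$. For $p\geq d/e$ we bound the Newton
polygon of $X$ from below by an explicit polygon, and we prove that the
set of vertices at which the bound is attained depends only on $p$, $d$
and $e$. For every prime $p\equiv-1\bmod d$ this gives an upper and a
lower bound for the first slope of every such curve, and a complete list
of the supersingular ones. We also compute the first slope for a class of
curves of degree $p^h+1$ with $h$ arbitrary.

Scholten and Zhu conjectured that the supersingular Artin-Schreier curves
of degree $p^h+1$ are the curves of van der Geer and van der Vlugt. We
prove this for $h=1$ and all $p$. We show that it is false in general:
the curve $y^2+y=x^{33}+x^{11}$ is supersingular.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Throughout, $p$ is a prime, $q=p^\nu$, and curves are smooth and
projective. Let $f\in\F_q[x]$ have degree $d\geq3$ prime to $p$, and let
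$X$ be the {\em Artin-Schreier curve} with affine equation $y^p-y=f(x)$.
Its genus is $(p-1)(d-1)/2$. Fix a primitive $p$-th root of unity
$\zeta_p$ and put
$$S_m(f)=\sum_{x\in\F_{q^m}}\zeta_p^{\Tr_{\F_{q^m}/\F_p}f(x)},\qquad
L(f,T)=\exp\Big(\sum_{m\geq1}S_m(f)\frac{T^m}{m}\Big).$$
Then $L(f,T)$ is a polynomial of degree $d-1$. We write $\NP(f)$ for its
Newton polygon with respect to $\ord_q$. The Newton polygon of $X$ is the
dilation of $\NP(f)$ by $p-1$, so the two have the same first slope,
denoted by $\NP_1(X)$. The curve is {\em supersingular} exactly when
$\NP_1(X)=1/2$. The coefficient of $x^N$ in $f^n$ is denoted by $[f^n]_N$.

The constant term of $f$ has no effect on $\NP(f)$, and we always take it
to be zero. Unless $f$ is a monomial, we write
\begin{equation}\label{E:f}
f(x)=a_dx^d+a_ex^e+a_{e-1}x^{e-1}+\ldots+a_1x,\qquad
1\leq e<d,\quad a_da_e\neq0 .
\end{equation}
Let $\rem{N}$ be the least nonnegative residue of $N$ modulo $d$, and set
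$$w(N)=\Big\lfloor\frac Nd\Big\rfloor+\frac{\rem{N}}{e},\qquad
\mu_i=w(pi)-w(i).$$
Let $\HP(p,d,e)$ be the convex polygon on $[0,d-1]$ that starts at the
origin and has the slopes $\mu_i/(p-1)$, $1\leq i\leq d-1$, arranged in
increasing order.

\begin{theorem}\label{T:contact}
Let $f$ be as in \eqref{E:f} and suppose $p\geq d/e$.
\begin{enumerate}
\item[a)] $\NP(f)$ lies on or above $\HP(p,d,e)$ and has the same end
points. The set of vertices of $\HP(p,d,e)$ that lie on $\NP(f)$ depends
only on $p$, $d$ and $e$.
\item[b)] Let $1\leq n\leq d-2$, and suppose $\mu_i<\mu_j$ whenever
$1\leq i\leq n<j<d$. Then the two polygons meet at abscissa $n$ if and only
if $\rem{p},\rem{2p},\ldots,\rem{np}$ are congruent modulo $e$ to
$1,2,\ldots,n$ in some order.
\item[c)] If $p>d+2+d(d-3)/e$ then
$\NP_1(X)\geq\lceil\mu_1\rceil/(p-1)$, with equality if and only if
$[f^{\lceil\mu_1\rceil}]_{p-1}\neq0$. This part also holds when $a_e=0$.
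\end{enumerate}
\end{theorem}

When $p\equiv-1\bmod d$, the criterion in b) gives a point of contact for
every curve that is not supersingular. In the next statement the term
$x^{d-1}$ is removed by a translation of $x$, which does not change the
Newton polygon.

\begin{theorem}\label{T:minus}
Suppose $p+1=sd$ with $s\geq1$, and let $f$ have no term $x^{d-1}$.
\begin{enumerate}
\item[a)] $X$ is supersingular if and only if $f$ is a monomial or
$se\leq2$.
\end{enumerate}
Now let $se\geq3$, and write $d-2=\ell e+\rho$ with $0\leq\rho<e$.
\begin{enumerate}
\item[b)] For each integer $0\leq n\leq d-1$, the ordinate of $\NP(f)$ at
$n$ is at least
$$\frac n2-\Big(s-\frac2e\Big)\frac{n(d-1-n)}{2(p-1)},$$
with equality if and only if $n\equiv0$ or $n\equiv d-1\bmod e$.
\item[c)] We have
$$\frac{s+\ell-1+\min(1,s\rho/2)}{p-1}\ \leq\ \NP_1(X)\ \leq\
\frac{s+\ell-1+s\rho/2}{p-1}.$$
The bounds coincide if $s\rho\leq2$. If $s\rho>2$, the lower bound is
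attained if and only if $[f^{s+\ell}]_{p-1}\neq0$. The upper bound is
attained whenever $f\in\F_q[x^{\rho+2}]$.
\end{enumerate}
\end{theorem}

For the following curves, whose degree may be arbitrarily large compared
with $p$, we obtain the first slope exactly.

\begin{theorem}\label{T:exact}
Let $f=Q+g$, where $Q=\sum_{k=1}^h\gamma_kx^{p^k+1}$ with $h\geq1$ and
$\gamma_h\neq0$, and where $g$ has degree $e$ with $3\leq e<p$. Write
$p-1=\ell e+\rho$ with $0\leq\rho<e$. Suppose $(e-2)(\rho+1)<2(p-1)$, as is
the case if $p\geq e^2/2$. Put
$$\kappa=\min\Big\{n+\frac m2\ :\ n\geq0,\ \ 0\leq m\leq p-1,\ \
[g^n]_{p-1-m}\neq0\Big\},$$
and let $b$ be the largest $m$ at which the minimum is attained. Then the
first slope of $\NP(f)$ is $\kappa/(p-1)$, and it has multiplicity
$(b+1)^h$. In particular
$$\frac1e\leq\NP_1(X)\leq\frac1e+\frac{\rho(e-2)}{2e(p-1)}<\frac12 .$$
\end{theorem}

Thus for {\em every} $g\in\Q[x]$ of degree $e\geq3$, and any choice of a
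nonzero $Q$ for each $p$, the first slope of $y^p-y=Q(x)+g(x)$ tends to
$1/e$ as $p\to\infty$.

Our starting point is \cite[Theorem 1.1]{SZ}. There Scholten and Zhu prove
$\NP_1(X)\geq\lceil\frac{p-1}d\rceil/(p-1)$ for $p>d$, with equality if
$p>2d$ and $[f^{\lceil(p-1)/d\rceil}]_{p-1}\neq0$. They deduce that the
first slope tends to $1/d$ for generic $f\in\Q[x]$. For $p>2d$ their
theorem is contained in the case $e=d-1$ of Theorem~\ref{T:contact} c).
For $p\equiv-1\bmod d$ their nonvanishing condition says that $e=d-2$ in
Theorem~\ref{T:minus}. For every other $e$ we get a strictly larger lower
bound, together with an upper bound, and we need no inequality between $p$
and $d$.

Much of the later work concerns generic polynomials. Zhu \cite{Zhu1,Zhu2}
proved Wan's conjecture on the limit of the whole polygon. Blache and
F\'erard \cite{BF} found the generic polygon for $p\geq3d$. Blache
\cite{Bl1,Bl2} found the generic first vertex and its Hasse polynomial for
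all degrees in odd characteristic. For nongeneric $f$ with $d<p$, Song and
Xiong \cite[Corollary 5.2]{SX}, building on a lemma of Wan, show that
$\NP_1(X)=K/(p-1)$ if the least $K$ with $[f^K]_{p-1}\neq0$ is smaller than
$3(p-1)/(2d)$. In these results an upper bound for the first slope requires
the nonvanishing of a polynomial in the coefficients of $f$. The classical
case in which no such condition is needed is $p\equiv1\bmod d$, where the
slopes are always $i/d$ (see \cite{Robba}).

The closest predecessor of Theorem~\ref{T:contact} is the paper of Liu and
Liu \cite{LL}. They estimate the entries of Dwork's matrix by means of the
two largest exponents, as we do, and for $p>d(2d+1)$ they obtain a lower
bound for $\NP(f)$ that also takes rounding into account. Exact polygons
are known for various binomials: see \cite{Yang,LN} for $x^d+ax$,
\cite{OZ} for $x^d+ax^{d-1}$ with large $p\equiv-1\bmod d$, and
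\cite{Zhang} for a criterion that applies to $x^d+ax^e$ at large $p$. Our
contribution is that the points of contact persist under {\em all} choices
of lower terms, down to $p\geq d/e$. This is in the spirit of Wan's facial
decomposition theorem \cite{Wan} for the usual Hodge polygon.

Upper bounds that hold for all coefficients can be used to classify
supersingular curves. We call a curve over $\overline\F_p$ a {\em van der
Geer--van der Vlugt curve} if it has an equation
$y^p-y=\sum_{k\geq0}\gamma_kx^{p^k+1}$. Such curves are supersingular
\cite{GV}. Scholten and Zhu conjectured that there are no other
supersingular curves with $d=p^h+1$.

\begin{theorem}\label{T:conj}
\begin{enumerate}
\item[a)] For every prime $p$, each supersingular curve $y^p-y=f(x)$ with
$\deg f=p+1$ is a van der Geer--van der Vlugt curve.
\item[b)] The curve $y^2+y=x^{33}+x^{11}$ over $\F_2$ is supersingular and
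is not a van der Geer--van der Vlugt curve. Hence the conjecture of
Scholten and Zhu is false.
\end{enumerate}
\end{theorem}

We do not obtain an upper bound for every $f$ in every residue class of $p$
modulo $d$; Remark~\ref{R:limits} explains what can go wrong. Nor do we
decide the conjecture for odd $p$ and $h\geq2$, beyond the curves of
Theorem~\ref{T:exact}.

In Section~\ref{section2} we recall Dwork's trace formula and extract the
slope estimates that we need. Sections~\ref{section3} and~\ref{section4}
study the entries and the principal minors of Dwork's matrix.
Theorems~\ref{T:contact} and~\ref{T:minus} are proved in
Section~\ref{section5}, and Theorem~\ref{T:exact} in
Section~\ref{section6}. Section~\ref{section7} treats the conjecture and
proves Theorem~\ref{T:conj}.

\section{Slope estimates from the trace formula}\label{section2}

The facts recalled at the beginning of this section are standard; see
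\cite{Bombieri,Serre}. Let $v$ be the valuation on
$\Q_p(\zeta_p,\zeta_{q-1})$ with $v(p)=p-1$, and let $\sigma$ be the
Frobenius automorphism that fixes $\zeta_p$. Let
$E(t)=\sum\lambda_nt^n\in\Z_p[[t]]$ be the Artin-Hasse exponential, so that
$\lambda_n=1/n!$ for $n<p$. Choose $\pi\in\Q_p(\zeta_p)$ with $v(\pi)=1$ and
$E(\pi)=\zeta_p$. For $f=\sum_{k=1}^da_kx^k$ let $\hat a_k$ be the
Teichm\"uller lift of $a_k$. The {\em splitting function} of $f$ is
$$F(x)=\prod_{k=1}^dE(\pi\hat a_kx^k)=\sum_{N\geq0}F_Nx^N .$$
We put $F_N=0$ for $N<0$. With $|\bn|=\sum n_k$ we have
\begin{equation}\label{E:FN}
F_N=\sum_{\bn}\pi^{|\bn|}\prod_k\lambda_{n_k}\hat a_k^{n_k},
\end{equation}
where $\bn=(n_1,\ldots,n_d)$ runs over the tuples of nonnegative integers
with $\sum kn_k=N$ and with $n_k=0$ whenever $a_k=0$. In particular
$v(F_N)\geq N/d$.

Let $A=(A_{ij})_{i,j\geq1}$ be the matrix with $A_{ij}=F_{pi-j}$. The
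Fredholm determinant
$$C(T)=\det(1-TA^{\sigma^{\nu-1}}\cdots A^\sigma A)
=\sum_{n\geq0}(-1)^nc_nT^n$$
is entire, and Dwork's trace formula reads
$$C(T)=(1-qT)\,L(f,T)\,C(qT).$$
The slopes of $\NP(f)$ lie strictly between $0$ and $1$, since $X$ has
$p$-rank zero. Hence $\NP(f)$ is the part of the $q$-adic Newton polygon of
$C$ with slopes less than $1$, and it is also the part above $[0,d-1]$.
Note that $\ord_q=v/(\nu(p-1))$.

Write $A[I,J]$ for the submatrix with rows in $I$ and columns in $J$. The
Cauchy-Binet formula gives
\begin{equation}\label{E:CB}
c_n=\sum_{I_0,\ldots,I_{\nu-1}}\ \prod_{t=0}^{\nu-1}
\big(\det A[I_{t+1},I_t]\big)^{\sigma^t},
\end{equation}
where each $I_t$ is a set of $n$ positive integers and $I_\nu=I_0$. Since
$v(A_{ij})\geq(pi-j)/d$, only finitely many terms have valuation below any
given bound.

Suppose that real numbers $\kappa_i$ and $w_i$ satisfy
\begin{equation}\label{E:weights}
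v(A_{ij})\geq\kappa_i+w_i-w_j\qquad\text{for all }i,j\geq1 .
\end{equation}
We call $(i,j)$ {\em tight} if equality holds. A {\em tight cycle} is a
periodic sequence $(j_t)_{t\in\Z}$ such that every $(j_{t+1},j_t)$ is
tight. For a finite set $\Omega$ put
$\kappa(\Omega)=\sum_{i\in\Omega}\kappa_i$. The first part of the next lemma
is the usual Newton-over-Hodge argument. The second is a form of Blache's
method of minimal supports \cite{Bl1}.

\begin{keylemma}\label{keylemma}
Assume \eqref{E:weights}.
\begin{enumerate}
\item[i)] Let $\Omega$ be a set of $n$ positive integers such that
$\kappa_i\leq\kappa_j$ for all $i\in\Omega$ and $j\notin\Omega$. Then
$v(c_n)\geq\nu\kappa(\Omega)$. If $\kappa_i<\kappa_j$ for all such $i,j$,
then equality holds if and only if
$v(\det A[\Omega,\Omega])=\kappa(\Omega)$.
\item[ii)] Suppose that all $\kappa_i$ are equal to one number
$\kappa<p-1$. Then $\NP_1(X)\geq\kappa/(p-1)$. If a finite set $\Omega$
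contains every tight cycle, then the slope $\kappa/(p-1)$ has multiplicity
at most $|\Omega|$ in $\NP(f)$. The multiplicity is $|\Omega|$ if and only
if $v(\det A[\Omega,\Omega])=\kappa|\Omega|$.
\end{enumerate}
\end{keylemma}

\begin{proof}
The $w_i$ cancel around each product in \eqref{E:CB}. So the term indexed by
$I_0,\ldots,I_{\nu-1}$ has valuation at least $\sum_t\kappa(I_t)$.

i) We have $\kappa(I_t)\geq\kappa(\Omega)$, which gives the bound. In the
strict case every term has valuation greater than $\nu\kappa(\Omega)$,
except possibly the one with all $I_t=\Omega$. That term has valuation
$\nu\,v(\det A[\Omega,\Omega])$.

ii) We have $v(c_n)\geq\nu n\kappa$ for all $n$. This bounds the first
slope, and the multiplicity of $\kappa/(p-1)$ is the largest $n$ for which
equality holds. Expand the determinants in \eqref{E:CB}. Each resulting
product of entries is indexed by bijections $I_t\to I_{t+1}$, and it has
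valuation $\nu n\kappa$ only if all its pairs are tight. By following the
bijections we see that every element of every $I_t$ then lies on a tight
cycle, so $I_t\subseteq\Omega$. This is impossible if $n>|\Omega|$. If
$n=|\Omega|$ it forces all $I_t=\Omega$, and we conclude as in i).
\end{proof}

\section{$p$-adic behavior of the splitting function}\label{section3}

This section collects three estimates for the coefficients $F_N$.

\begin{lemma}\label{L:small}
Let $0\leq N<p$, and let $n_0$ be the least $n\geq0$ with $[f^n]_N\neq0$, or
$\infty$ if there is none. Then $\min(v(F_N),p-1)=\min(n_0,p-1)$.
\end{lemma}

\begin{proof}
Put $\hat f=\sum\hat a_kx^k$. Then $F\equiv\exp(\pi\hat f)\bmod x^p$, so
$F_N=\sum_{n=0}^N\pi^n[\hat f^n]_N/n!$. The terms with $n<n_0$ are divisible
by $p$. The term with $n=n_0$ has valuation $n_0$, and the later ones have
larger valuation.
\end{proof}

From now on we write $pi=du_i+r_i$ with $r_i=\rem{pi}$.

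\begin{lemma}\label{L:entries}
Let $f$ be as in \eqref{E:f}, with $a_e=0$ allowed.
\begin{enumerate}
\item[i)] For all $i,j\geq1$ we have $v(A_{ij})\geq\mu_i+w(i)-w(j)$.
\item[ii)] Suppose $p\geq d/e$ and $a_e\neq0$. Let $1\leq i,j\leq d-1$ and
$k=(r_i-j)/e$, so that the bound in i) is $u_i+k$. If $k$ is not a
nonnegative integer, the inequality in i) is strict. Otherwise $u_i<p$,
$k<p$ and
$$A_{ij}\equiv\pi^{u_i+k}\,\frac{\hat a_d^{u_i}\hat a_e^{k}}{u_i!\,k!}
\bmod\pi^{u_i+k+1}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take a tuple $\bn$ in \eqref{E:FN} with $N=pi-j$, and put
$M=\sum_{t\leq e}tn_t$. Then $pi=d(n_d+\lfloor j/d\rfloor)+M+\rem{j}$. So
there is an integer $c\geq0$ with
$$n_d+\lfloor j/d\rfloor=u_i-c,\qquad M+\rem{j}=r_i+cd .$$
It follows that
$$|\bn|\geq n_d+\frac Me=w(pi)-w(j)+c\Big(\frac de-1\Big)\geq w(pi)-w(j),$$
which proves i). Equality holds throughout exactly when $c=0$ and $n_t=0$ for
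$t<e$. For $j<d$ this means that $n_d=u_i$, $n_e=k$, and all other $n_t$
vanish. Finally $u_i<p$ because $i<d$, and $k<d/e\leq p$. This proves ii).
\end{proof}

When $d$ divides $p+1$, there is an estimate that depends only on $i+j$ once
the weights $w_i=si/2$ are removed.

\begin{lemma}\label{L:hankel}
Suppose $p+1=sd$. Let $i,j\geq1$ and $m=i+j-2$.
\begin{enumerate}
\item[i)] If $f$ is a monomial or $se\leq2$, then
$v(A_{ij})\geq\frac{p-1}2+\frac s2(i-j)$.
\item[ii)] If $f$ is as in \eqref{E:f} and $d-2=\ell e+\rho$ with
$0\leq\rho<e$, then
$$v(A_{ij})\geq s+\ell-1+\phi(m)+\frac s2(i-j),\qquad\text{where }
\phi(m)=\frac{sm}2+\Big\lceil\frac{\rho-m}e\Big\rceil .$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $pi-j=dsi-i-j<dsi$. So a tuple $\bn$ that contributes to $A_{ij}$
satisfies
$$n_d=si-1-c,\qquad\sum_{t<d}tn_t=cd+d-2-m$$
for some integer $c\geq0$. In case i) every exponent $t<d$ of $f$ has
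$st\leq2$. Hence
$$|\bn|\geq si-1-c+\frac s2(cd+d-i-j)
=(c+1)\frac{p-1}2+\frac s2(i-j).$$
In case ii) we use $d>e$ to get
$$|\bn|\geq si-1-c+\Big\lceil\frac{cd+d-2-m}e\Big\rceil
\geq si-1+\ell+\Big\lceil\frac{\rho-m}e\Big\rceil,$$
and we substitute $si=s+\frac{sm}2+\frac s2(i-j)$.
\end{proof}

\section{$p$-adic behavior of principal minors}\label{section4}

In this section $1\leq e<d\leq pe$. We first locate the numbers $\mu_i$.

\begin{lemma}\label{L:mu}
For $1\leq i\leq d-1$ we have $\mu_i+\mu_{d-i}=p-1$ and $0<\mu_i<p-1$. For
$i\geq d$ we have $\mu_i\geq p-1$, and $\mu_i\to\infty$. For
$1\leq i<j\leq d-1$ we have
\begin{equation}\label{E:gap}
\mu_j-\mu_i\geq\frac{pe-d-(d-2)(d-e)}{de}.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\leq i\leq d-1$. Then $1\leq r_i\leq d-1$ and
$$\mu_i=u_i+\frac{r_i-i}e
=\Big(\frac pd-\frac1e\Big)i+\Big(\frac1e-\frac1d\Big)r_i>0 .$$
This formula gives \eqref{E:gap}, because $r_j-r_i\geq-(d-2)$. It gives
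$\mu_i+\mu_{d-i}=p-1$, because $r_{d-i}=d-r_i$. The remaining assertions
follow from $\mu_d=p-1$ and $\mu_{i+d}=\mu_i+p-1$.
\end{proof}

Put $\epsilon(k)=1/k!$ if $k$ is a nonnegative integer, and $\epsilon(k)=0$
otherwise. For $\Omega\subseteq\{1,\ldots,d-1\}$ define
$$\mu(\Omega)=\sum_{i\in\Omega}\mu_i,\qquad
D_\Omega=\det\Big(\epsilon\Big(\frac{r_i-j}e\Big)\Big)_{i,j\in\Omega}
\in\Z_p .$$
The number $D_\Omega$ does not involve the coefficients of $f$.

\begin{lemma}\label{L:minor}
Let $f$ be as in \eqref{E:f}. Then $v(\det A[\Omega,\Omega])=\mu(\Omega)$ if
and only if $D_\Omega$ is a $p$-adic unit.
\end{lemma}

\begin{proof}
Let $\tau$ be a permutation of $\Omega$ and put $k_i=(r_i-\tau(i))/e$. By
Lemma~\ref{L:entries}, the product $\prod_iA_{i,\tau(i)}$ has valuation
greater than $\mu(\Omega)$ unless every $k_i$ is a nonnegative integer. In
that case it equals
$$\pi^{\mu(\Omega)}\,
\frac{\hat a_d^{\sum u_i}\,\hat a_e^{\sum k_i}}{\prod u_i!}\,
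\prod_i\epsilon(k_i)$$
up to terms of larger valuation. The middle factor is a unit. It is
independent of $\tau$, because $\sum k_i=\sum(r_i-i)/e$. Now sum over $\tau$
with signs.
\end{proof}

For an initial segment, $D_\Omega$ splits into Vandermonde determinants, as
happens in the study of binomials (compare \cite{LN}).

\begin{lemma}\label{L:vandermonde}
Let $\Omega=\{1,\ldots,n\}$ with $n\leq d-1$. If $r_1,\ldots,r_n$ are
congruent modulo $e$ to $1,\ldots,n$ in some order, then $D_\Omega$ is a
$p$-adic unit. Otherwise $D_\Omega=0$.
\end{lemma}

\begin{proof}
The $(i,j)$ entry vanishes unless $r_i\equiv j\bmod e$. This proves the
second assertion. In the first case it shows that, after reordering rows and
columns, the matrix is block diagonal with one square block for each residue
class that occurs.

The columns of a block are $j_0+be$ for $0\leq b<k$, where $1\leq j_0\leq e$.
The numbers $r_i$ of its rows are distinct and lie between $1$ and $d-1$. So
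they have the form $j_0+eL_a$ for $0\leq a<k$, with distinct integers
$0\leq L_a<d/e\leq p$. The entries of the block are
$$\epsilon(L_a-b)=\frac{L_a(L_a-1)\cdots(L_a-b+1)}{L_a!},$$
and this formula remains true for $b>L_a$. The numerator is a monic
polynomial of degree $b$ in $L_a$. Hence the determinant of the block is
$\prod_{a<a'}(L_{a'}-L_a)/\prod_aL_a!$, which is a $p$-adic unit.
\end{proof}

\section{Proof of Theorems~\ref{T:contact} and~\ref{T:minus}}
\label{section5}

\begin{proof}[Proof of Theorem~\ref{T:contact}]
a) By Lemma~\ref{L:entries}, inequality \eqref{E:weights} holds with
$\kappa_i=\mu_i$ and $w_i=w(i)$. By Key-Lemma~\ref{keylemma} i), the Newton
polygon of $C$ lies on or above the convex polygon with slopes $\mu_i/(p-1)$,
$i\geq1$. By Lemma~\ref{L:mu}, the part of the latter above $[0,d-1]$ is
$\HP(p,d,e)$. It ends at $(d-1,\frac{d-1}2)$, as does $\NP(f)$.

Let $n$ be the abscissa of an interior vertex of $\HP(p,d,e)$, and let
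$\Omega\subset\{1,\ldots,d-1\}$ be the set of indices of the $n$ smallest
$\mu_i$. If $\NP(f)$ passes through this vertex, then by convexity it has a
vertex there itself. So it passes through it if and only if
$v(c_n)=\nu\mu(\Omega)$. By Key-Lemma~\ref{keylemma} i) and
Lemma~\ref{L:minor}, this holds if and only if $D_\Omega$ is a unit. That
condition depends only on $p$, $d$ and $e$.

b) Here $\Omega=\{1,\ldots,n\}$, and Lemma~\ref{L:vandermonde} applies.

c) Put $\kappa=\lceil\mu_1\rceil$ and $\theta=\kappa-\mu_1$. Then
$0\leq\theta\leq1-1/e$. The hypothesis on $p$ is equivalent to
$pe-d-(d-2)(d-e)>2d(e-1)$. So Lemma~\ref{L:mu} gives
$\mu_i>\mu_1+2\theta=\kappa+\theta$ for all $i\geq2$. In particular
$\kappa<\mu_2<p-1$.

Set $w_1=w(1)-\theta$, and $w_i=w(i)$ for $i\geq2$. We claim that
$v(A_{ij})\geq\kappa+w_i-w_j$. For $i=j=1$ this follows from
Lemma~\ref{L:entries} i), because $v$ takes integer values. For $i=1<j$ it
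is that lemma itself. For $i\geq2$ the lemma gives
$$v(A_{ij})\geq\mu_i-\theta+w_i-w_j>\kappa+w_i-w_j .$$
This proves the claim, and shows that $\{1\}$ contains every tight cycle. By
Key-Lemma~\ref{keylemma} ii) we have $\NP_1(X)\geq\kappa/(p-1)$, with
equality if and only if $v(F_{p-1})=\kappa$. Since $v(F_{p-1})\geq\kappa$,
Lemma~\ref{L:small} shows that this is equivalent to
$[f^\kappa]_{p-1}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:minus}]
If $f$ is a monomial or $se\leq2$, then $\NP_1(X)\geq1/2$ by
Lemma~\ref{L:hankel} i) and Key-Lemma~\ref{keylemma} ii). So $X$ is
supersingular. Assume from now on that $se\geq3$. Then $d\leq pe$. Also
$e\leq d-2$, so $\ell\geq1$.

b) For $1\leq i\leq d-1$ we have $u_i=si-1$ and $r_i=d-i$. Hence
$$\mu_i=si-1+\frac{d-2i}e
=\frac{p-1}2+\Big(s-\frac2e\Big)\Big(i-\frac d2\Big).$$
This is strictly increasing in $i$, and summation shows that the expression
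in b) is the ordinate of $\HP(p,d,e)$ at $n$. By Theorem~\ref{T:contact} it
is a lower bound, and it is attained at $n=0$ and $n=d-1$. For the other $n$,
it is attained if and only if $d-n,\ldots,d-1$ and $1,\ldots,n$ have the same
residues modulo $e$, counted with multiplicity.

This holds if $e\mid n$ or $d-n\equiv1\bmod e$. Conversely, suppose it holds
and $e\nmid n$. Summing the powers of a primitive complex $e$-th root of
unity $\xi$ over the two lists gives $\xi^{d-n}(\xi^n-1)=\xi(\xi^n-1)$. So
$d-n\equiv1\bmod e$.

c) Take $n=\rho+1$ in b), which is congruent to $d-1$ modulo $e$. The first
slope is at most the mean of the first $\rho+1$ slopes. Therefore
\begin{equation}\label{E:upper}
(p-1)\NP_1(X)\leq\frac{\mu_1+\mu_{\rho+1}}2
=s+\ell-1+\frac{s\rho}2=\frac{p-1}2-\frac{\ell(se-2)}2 .
\end{equation}
This is the upper bound. It shows that $X$ is not supersingular, which
completes the proof of a).

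For the lower bound we use Lemma~\ref{L:hankel} ii). If $0\leq m<\rho$ then
$\phi(m)=1+sm/2$. If $m\geq\rho$ then
$$\phi(m)\geq\frac{s\rho}2+(m-\rho)\Big(\frac s2-\frac1e\Big)
\geq\frac{s\rho}2 .$$
So Key-Lemma~\ref{keylemma} ii) applies with $w_i=si/2$ and
$\kappa=s+\ell-1+\min(1,s\rho/2)$, and it gives the lower bound. If
$s\rho>2$, then $\kappa=s+\ell$ and only $(1,1)$ can be tight. As in the proof
of Theorem~\ref{T:contact} c), the bound is then attained if and only if
$[f^{s+\ell}]_{p-1}\neq0$.

Finally let $f\in\F_q[x^{\rho+2}]$. Then $\rho+2$ divides $d$, and hence
$p+1$. So $A_{ij}=0$ unless $\rho+2$ divides $i+j$. Thus only the values
$m\geq\rho$ occur, and we may take $\kappa=s+\ell-1+s\rho/2$ in the
Key-Lemma. This shows that the upper bound is attained.
\end{proof}

\begin{remark}
The lower bound in Theorem~\ref{T:minus} c) is best possible for all
$p,d,e$. Indeed, if $s\rho>2$ then $[f^{s+\ell}]_{p-1}$ is a nonzero
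polynomial in the coefficients, since it contains
$a_d^{s-1}a_e^\ell a_\rho$ with a coefficient prime to $p$. Note also that
the bound in b) decreases strictly with $e$ for $0<n<d-1$, and is attained at
$n=\rho+1$. So for $d\mid p+1$ the Newton polygon of a nonsupersingular curve
determines the second exponent $e$ of its normalized equation.
\end{remark}

\begin{corollary}\label{C:gap}
If $d\mid p+1$, then either $X$ is supersingular or $\NP_1(X)\leq2/5$. The
constant $2/5$ is best possible.
\end{corollary}

\begin{proof}
Normalize $f$ as in Theorem~\ref{T:minus}, and let $se\geq3$. By
\eqref{E:upper} we need $5\ell(se-2)\geq p-1$. Since
$p-1\leq s(\ell e+e+1)-2$, it suffices to have
$\ell(4se-10)\geq se+s-2$. This holds for all $\ell\geq1$ if
$s(3e-1)\geq8$, that is, unless $(s,e)=(3,1)$. In that case $d\geq4$, because
$8$ is not prime. So $\ell\geq2$ and the inequality holds again. The curve
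$y^{11}-y=x^3+x$ has first slope $2/5$ by Theorem~\ref{T:minus} c).
\end{proof}

Theorem~\ref{T:contact} also gives points of contact in the other residue
classes. The next corollary is an instance. For $d=2e$ its hypothesis on $p$
is just $p>d$.

\begin{corollary}\label{C:divisor}
Let $f$ be as in \eqref{E:f}, with $e\mid d$ and $pe>d+(d-2)(d-e)$. Then
$\NP(f)$ meets $\HP(p,d,e)$ at every integer abscissa $n\equiv0,-1\bmod e$.
In particular $X$ is not supersingular.
\end{corollary}

\begin{proof}
By \eqref{E:gap} we have $\mu_1<\ldots<\mu_{d-1}$. Moreover
$r_i\equiv pi\bmod e$, and multiplication by $p$ permutes the nonzero classes
modulo $e$. So the criterion of Theorem~\ref{T:contact} b) holds for
$n\equiv0,-1\bmod e$. One such abscissa is $\max(1,e-1)$. It is interior, so
$\HP(p,d,e)$ lies strictly below the line of slope $1/2$ there.
\end{proof}

\begin{remark}\label{R:limits}
For general $p,d,e$ there may be no interior point of contact, and then
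Theorem~\ref{T:contact} a) and b) give no upper bound. This happens for
$(p,d,e)=(7,5,2)$. In that case the curves $y^7-y=x^5+ax^2$ are in fact
supersingular \cite{Zhu3}.
\end{remark}

\section{Proof of Theorem~\ref{T:exact}}\label{section6}

We keep the notation and hypotheses of Theorem~\ref{T:exact}. Write
$N=\sum_kN_kp^k$ for the base $p$ expansion of an integer $N\geq0$, and put
$s_p(N)=\sum_kN_k$. We shall use digit sums as weights, an idea that goes
back to Moreno and Moreno \cite{MM}.

If $[g^n]_{p-1-m}\neq0$ then $n\geq(p-1-m)/e$. On the other hand
$[g^\ell]_{p-1-\rho}\neq0$. Hence
\begin{equation}\label{E:kappa}
\frac{p-1}e\leq\kappa\leq\ell+\frac\rho2
=\frac{p-1}e+\frac{\rho(e-2)}{2e}<\frac{p-1}2 .
\end{equation}
Put $\delta=\kappa-\frac{p-1}2$, and let $G=\sum G_Nx^N$ be the splitting
function of $g$.

\begin{lemma}\label{L:G}
For all $N\geq0$ we have $v(G_N)\geq\delta+s_p(N)/2$. Equality holds for
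$N=p-1-b$, and it can hold only for $p-1-b\leq N\leq p-1$.
\end{lemma}

\begin{proof}
For $N=p-1-m$ with $m\geq0$, the bound is $\kappa-m/2$. In this range the
assertions follow from Lemma~\ref{L:small}, applied to $g$, and from the
definitions of $\kappa$ and $b$.

Let $N\geq p$. Then
$$v(G_N)-\frac{s_p(N)}2\geq\sum_kN_k\Big(\frac{p^k}e-\frac12\Big)
\geq(p-1)\Big(\frac1e-\frac12\Big)+\frac pe-\frac12,$$
because $2<e<p$ and $N_k\geq1$ for some $k\geq1$. By \eqref{E:kappa} we have
$\delta\leq(p-1-\rho)(\frac1e-\frac12)$. So
$$v(G_N)-\frac{s_p(N)}2-\delta\geq\frac{2(p-1)-(e-2)(\rho+1)}{2e}>0,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
We shift the indices by one and put $B_{IJ}=A_{I+1,J+1}$ for integers
$I,J\geq0$. Since $F=G\cdot\prod_{k=1}^hE(\pi\hat\gamma_kx^{p^k+1})$, we have
\begin{equation}\label{E:B}
B_{IJ}=\sum\pi^{|\bt|}\,G_N\prod_{k=1}^h\lambda_{t_k}\hat\gamma_k^{t_k}.
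\end{equation}
The sum is over $N\geq0$ and tuples $\bt=(t_1,\ldots,t_h)$ of nonnegative
integers such that
$$J+N+|\bt|+\sum_{k=1}^ht_kp^k=pI+p-1 .$$
Put $t_k=0$ for $k>h$. The left side equals $\sum z_kp^k$, where
$z_0=J_0+N_0+|\bt|$ and $z_k=J_k+N_k+t_k$ for $k\geq1$. Carrying lowers the
sum of the $z_k$. Hence
$$s_p(J)+s_p(N)+2|\bt|\geq s_p(I)+p-1,$$
with equality if and only if the $z_k$ are the digits of $pI+p-1$. Together
with Lemma~\ref{L:G}, this shows that every term of \eqref{E:B} has valuation
at least
\begin{equation}\label{E:Bbound}
\kappa+\frac{s_p(I)}2-\frac{s_p(J)}2 .
\end{equation}
So \eqref{E:weights} holds with all $\kappa_i=\kappa$. A term whose valuation
equals \eqref{E:Bbound} must satisfy
\begin{equation}\label{E:tight}
N=p-1-m,\qquad J_0+|\bt|=m\leq b,\qquad I_{k-1}=J_k+t_k\quad(k\geq1).
\end{equation}
Every tight pair $(I,J)$ has such a term.

Let $\Omega$ be the set of $J<p^h$ all of whose digits are at most $b$. It has
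$(b+1)^h$ elements. Let $(J^{(n)})$ be a tight cycle. By \eqref{E:tight},
$$J^{(n)}_k\leq J^{(n+1)}_{k-1}\leq\ldots\leq J^{(n+k)}_0\leq b,\qquad
\lfloor J^{(n+1)}/p^h\rfloor=\lfloor J^{(n)}/p^{h+1}\rfloor .$$
The second relation and periodicity force $J^{(n)}<p^h$. Thus $\Omega$
contains every tight cycle.

It remains to find the valuation of $\det B[\Omega,\Omega]$. Let $\tau$ be a
permutation of $\Omega$ such that every $(\tau J,J)$ is tight. For
$J\in\Omega$ we have $J_h=0$, so \eqref{E:tight} gives
$$(\tau J)_{h-1}=t_h\leq|\bt|=m-J_0\leq b-J_0 .$$
Summed over $J\in\Omega$, the two ends of this chain both give $b|\Omega|/2$.
So equality holds for each $J$. That is,
\begin{equation}\label{E:unique}
m=b,\qquad t_1=\ldots=t_{h-1}=0,\qquad t_h=b-J_0,
\end{equation}
and $\tau J$ has the digits $(J_1,\ldots,J_{h-1},b-J_0)$.

Conversely, this rule defines a permutation $\tau$ of $\Omega$. For
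$I=\tau J$, the only solution of \eqref{E:tight} is \eqref{E:unique}. The
corresponding term of \eqref{E:B} is
$$\frac{(\pi\hat\gamma_h)^{b-J_0}}{(b-J_0)!}\,G_{p-1-b},$$
whose valuation equals \eqref{E:Bbound} by Lemma~\ref{L:G}. So exactly one
permutation of $\Omega$ consists of tight pairs, and
$v(\det B[\Omega,\Omega])=\kappa|\Omega|$. The theorem follows from
Key-Lemma~\ref{keylemma} ii) and \eqref{E:kappa}.
\end{proof}

\section{A conjecture of Scholten and Zhu}\label{section7}

The following conjecture appears in the last remark of
\cite[Section 7]{SZ}. Its condition on the genus means that $d=p^h+1$.

\begin{conjecture}[Scholten--Zhu]\label{conj}
Let $h\geq1$. An Artin-Schreier curve $y^p-y=f(x)$ over $\overline\F_p$ of
genus $(p-1)p^h/2$ is supersingular if and only if it is a van der Geer--van
der Vlugt curve.
\end{conjecture}

The curves of Theorem~\ref{T:exact} agree with the conjecture for every $h$,
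since none of them is supersingular. In characteristic $2$, the
supersingular hyperelliptic curves of genus at most $8$ are listed in
\cite{SZ2}. Genus $16$ is the first case of the conjecture beyond that list,
and there the $L$ function of our example can be computed by hand.

\begin{proposition}\label{P:example}
For $f=x^{33}+x^{11}\in\F_2[x]$ we have
$$L(f,T)=(1+2T+2T^2)(1+2^5T^{10})(1+2^{10}T^{20}).$$
\end{proposition}

\begin{proof}
Put $f_0=x^3+x$, so that $f(x)=f_0(x^{11})$. Since $p=2$, the polynomials
$L(f,T)$ and $L(f_0,T)$ are the numerators of the zeta functions of $X$ and of
the elliptic curve $X_0:y^2+y=f_0(x)$. From $S_1(f_0)=2$ we get
$L(f_0,T)=1+2T+2T^2$. As $X$ covers $X_0$, the quotient
$$R(T)=\frac{L(f,T)}{L(f_0,T)}
=\exp\Big(\sum_{m\geq1}\big(S_m(f)-S_m(f_0)\big)\frac{T^m}m\Big)$$
is a polynomial of degree $30$. The functional equations of the two curves
give $R(T)=2^{15}T^{30}R(1/(2T))$.

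The order of $2$ modulo $11$ is $10$. So for $10\nmid m$ the map
$x\mapsto x^{11}$ permutes $\F_{2^m}$, and $S_m(f)=S_m(f_0)$. Hence $R$ is a
polynomial in $T^{10}$, and
$$R(T)=1+\beta T^{10}+2^5\beta T^{20}+2^{15}T^{30},\qquad
10\beta=S_{10}(f)-S_{10}(f_0).$$
The reciprocal roots of $L(f_0,T)$ are $-1\pm\sqrt{-1}$. Their tenth powers are
$\mp32\sqrt{-1}$, so $S_{10}(f_0)=0$.

For $x\in\F_{1024}$ the element $x^{33}$ lies in $\F_{32}$, on which the
trace of $\F_{1024}/\F_{32}$ vanishes. Therefore $S_{10}(f)=S_{10}(x^{11})$.
Since $1023=3\cdot11\cdot31$, the nonzero eleventh powers are the $93$
elements $\omega c$ with $\omega^3=1$ and $c\in\F_{32}^*$. Each is taken $11$
times. The trace of $\omega c$ to $\F_{32}$ is $(\omega+\omega^2)c$, which is
$0$ for $\omega=1$ and $c$ otherwise. So
$$S_{10}(f)=1+11\,(31-1-1)=320 .$$
Thus $\beta=2^5$, and $R(T)=(1+2^5T^{10})(1+2^{10}T^{20})$.
\end{proof}

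\begin{proof}[Proof of Theorem~\ref{T:conj}]
We work over $\overline\F_p$. Adding a constant, or a polynomial $z^p-z$, to
$f$ does not change the curve.

a) By Theorem~\ref{T:minus} a) with $s=1$, we may assume
$f=ax^{p+1}+a_2x^2+a_1x$ with $a\neq0$. Substitute $x+c$ for $x$, drop the
constant term, and replace $acx^p$ by $(ac)^{1/p}x$. The coefficient of $x$
becomes
$$(ac)^{1/p}+ac^p+2a_2c+a_1 .$$
This is a nonconstant polynomial in $c^{1/p}$, so it vanishes for some
$c\in\overline\F_p$. The equation is then $y^p-y=ax^{p+1}+a_2x^2$.

b) By Proposition~\ref{P:example}, every reciprocal root of $L(f,T)$ has
$\ord_2$ equal to $1/2$. So $X$ is supersingular, of genus $16=2^5/2$.

Suppose that $X$ is isomorphic to $y^2+y=Q(x)$, with
$Q=\sum_{k\geq0}\gamma_kx^{2^k+1}$. The hyperelliptic double cover of the line
is unique up to an automorphism of the line, and in both models it is
branched only at infinity. By Artin-Schreier theory,
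$$x^{33}+x^{11}=Q(\alpha x+c)+z^2+z$$
for some $\alpha\neq0$, some $c$, and some $z\in\overline\F_2(x)$. The function
$z$ has no finite pole, so it is a polynomial. All exponents of
$Q(\alpha x+c)$ have binary digit sum at most $2$, and squaring preserves the
digit sum of an exponent. Let $z_3$ be the sum of the terms of $z$ whose
exponents have digit sum $3$. Then $z_3^2+z_3=x^{11}$. This is impossible,
because $11$ is odd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl1} R. Blache, {\em First vertices for generic Newton polygons, and
$p$-cyclic coverings of the projective line}, arXiv:0912.2051.

\bibitem{Bl2} R. Blache, {\em Valuations of exponential sums and
Artin-Schreier curves}, arXiv:1502.00969.

\bibitem{BF} R. Blache and \'E. F\'erard, {\em Newton stratification for
polynomials: the open stratum}, J. Number Theory {\bf 123} (2007), 456--472.

\bibitem{Bombieri} E. Bombieri, {\em On exponential sums in finite fields},
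Amer. J. Math. {\bf 88} (1966), 71--105.

\bibitem{GV} G. van der Geer and M. van der Vlugt, {\em Reed-Muller codes and
supersingular curves. I}, Compositio Math. {\bf 84} (1992), 333--367.

\bibitem{LL} C. Liu and W. Liu, {\em $T$-adic exponential sums of polynomials
in one variable}, arXiv:0911.0511.

\bibitem{LN} C. Liu and C. Niu, {\em Generic twisted $T$-adic exponential sums
of binomials}, arXiv:0911.5182.

\bibitem{MM} O. Moreno and C. J. Moreno, {\em Improvements of the
Chevalley-Warning and the Ax-Katz theorems}, Amer. J. Math. {\bf 117} (1995),
241--244.

\bibitem{OZ} Y. Ouyang and S. Zhang, {\em Newton polygons of $L$-functions of
polynomials $x^d+ax^{d-1}$ with $p\equiv-1\bmod d$}, arXiv:1511.00084.

\bibitem{Robba} P. Robba, {\em Index of $p$-adic differential operators III.
Application to twisted exponential sums}, Ast\'erisque {\bf 119--120} (1984),
191--266.

\bibitem{SZ} J. Scholten and H. J. Zhu, {\em Slope estimates of Artin-Schreier
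curves}, arXiv:math/0105005. Numbering refers to the version of May 2001.

\bibitem{SZ2} J. Scholten and H. J. Zhu, {\em Families of supersingular curves
in characteristic $2$}, arXiv:math/0112086.

\bibitem{Serre} J.-P. Serre, {\em Endomorphismes compl\`etement continus des
espaces de Banach $p$-adiques}, Publ. Math. IH\'ES {\bf 12} (1962), 69--85.

\bibitem{SX} X. Song and W. Xiong, {\em Wan's conjectures on non-exceptional
polynomials and non-permutation polynomials}, arXiv:2612.20835.

\bibitem{Wan} D. Wan, {\em Newton polygons of zeta functions and $L$
functions}, Ann. of Math. {\bf 137} (1993), 249--293.

\bibitem{Yang} R. Yang, {\em Newton polygons of $L$-functions of polynomials
of the form $x^d+\lambda x$}, Finite Fields Appl. {\bf 9} (2003), 59--88.

\bibitem{Zhang} S. Zhang, {\em On the Newton polygons of twisted $L$-functions
of binomials}, Finite Fields Appl. {\bf 80} (2022).

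\bibitem{Zhu1} H. J. Zhu, {\em $p$-adic variation of $L$ functions of one
variable exponential sums, I}, Amer. J. Math. {\bf 125} (2003), 669--690.

\bibitem{Zhu2} H. J. Zhu, {\em Asymptotic variation of $L$ functions of
one-variable exponential sums}, J. Reine Angew. Math. {\bf 572} (2004),
219--233.

\bibitem{Zhu3} H. J. Zhu, {\em Some families of supersingular Artin-Schreier
curves in characteristic $>2$}, arXiv:0809.0104.

\end{thebibliography}

\end{document}
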